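\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand\bK{\mathbb K}
\newcommand\bS{\mathbb S}
\newcommand\bT{\mathbb T}
\newcommand\bZ{\mathbb Z}
\newcommand\cB{\mathcal B}
\newcommand\cD{\mathcal D}
\newcommand\cM{\mathcal M}
\newcommand\fg{\mathfrak g}
\newcommand\one{\mathbf 1}
\newcommand\Vect{\mathrm{Vect}}
\newcommand\op{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mod}{Mod}
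\DeclareMathOperator{\fp}{mod}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\id}{id}

\title{Universal tensor categories generated by filtered objects and forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider objects with filtrations indexed by arbitrary posets, together with an
arbitrary family of multilinear forms. We determine, over every field, when these
data generate a universal tensor category. If at least one form is not linear,
this happens if and only if the characteristic is zero and the posets satisfy a
finiteness condition on common upper bounds. The condition holds for all finite
posets and all linear orders. Thus two objects with a pairing and with arbitrary
linearly ordered filtrations always generate a universal tensor category in
characteristic zero, and never do in positive characteristic. For finitely many
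forms in characteristic zero we compute the Exts between simple objects, give a
criterion for Koszulity, and realize the universal category as a full subcategory
of the modules over a Lie algebra, with the ordinary tensor product.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper a tensor category is an abelian category, linear over a field $\bK$,
with a symmetric monoidal structure that is exact in each variable. Duals are not
required to exist. Fix a type of data consisting of filtered objects and of
morphisms from their tensor products to the unit $\one$. We ask whether there is a
universal tensor category carrying such data, so that every other instance of the
data is obtained from it by a unique left exact tensor functor.

The basic case is a pairing $X\otimes Y\to\one$ without filtrations. It was settled
by the work of Dan-Cohen, Penkov and Serganova \cite{DPS} and of Sam and Snowden
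\cite{SS1}. Chirvasitu and Penkov added a subobject of $X$ in \cite{CP1}, and a
well-ordered filtration of $X$ in \cite{CP2}. In \cite{CP3} they allowed one
subobject in each of $X$ and $Y$. The resulting universal category ${}_I\bT$ is
Koszul, and consists of modules over a commutative algebra $I$ inside a
representation category of a Mackey Lie algebra. Penkov and Tsanov \cite{PT}
extended this construction to finite filtrations of equal length on $X$ and $Y$,
using spaces of dimension $\aleph_t$, and computed the Exts between simple objects.
In other directions, Snowden \cite{Sn} treated multilinear forms on one unfiltered
object, and Yu \cite{Yu} treated one finite flag without forms. All of these results
are in characteristic zero.

Our main result, Theorem \ref{th:univ}, answers the existence question for all such
data and all fields. We encode the filtrations by a poset $P$ and the forms, with
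their symmetries, by an object $\Omega$. Call $P$ \emph{coherent} if, whenever two
elements have a common lower bound, their common upper bounds form a finite union
of sets $\{y: y\ge z\}$. When some form has two or more arguments, the theorem says
\[
 \text{a universal tensor category exists}\iff
 \chr\bK=0\ \text{ and $P$ is coherent.}
\]
It also covers the remaining case, in which all forms are linear. In the setting of
\cite{CP3,PT} we may therefore filter $X$ and $Y$ independently by any two linear
orders, for instance transfinite or dense ones, or by any two finite posets. On the
other hand, in characteristic $p$ not even a bare pairing generates a universal
tensor category. Extending \cite{SS1} to positive characteristic is posed as a
problem in \cite[(8.3)]{SS1}, and our result shows that the universal property does
not extend. Touz\'e \cite{To} has recently shown that the category of strict
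polynomial functors loses its universal property in characteristic $p$. That
theorem concerns one particular category and involves no pairing, whereas ours
excludes every candidate.

For finitely many forms in characteristic zero we also describe the universal
category $\bT$. Theorem \ref{th:ext} gives all Exts between simple objects. Theorem
\ref{th:kosz} reduces Koszulity to a Cohen--Macaulay condition on $P$; in
particular, $\bT$ is Koszul for any family of well-ordered filtrations. Finally, in
Section \ref{se:lie} we embed $\bT$ fully and exactly into the category of modules
over a Lie algebra. No internal algebra is needed, and for countable $P$ the
underlying space has countable dimension. This applies to ${}_I\bT$ itself.

Several of our tools come from earlier work. The description of universal
categories by diagrams, and the use of Koszul complexes to study them, follow
\cite{SS1}. Our diagram category combines those of \cite{Sn} and \cite{Yu}, and the
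proof that its convolution product is exact is in the spirit of \cite[\S3]{SS2}.
The relation between Koszulity and Cohen--Macaulay posets is due, for incidence
algebras, to Polo \cite{Po} and Woodcock \cite{Wo}. The generic space of Section
\ref{se:lie} is modeled on the ultrahomogeneous tensor spaces of Harman and Snowden
\cite{HS}, who study automorphism groups in the unfiltered case.

\section{Preliminaries}

\subsection{Notation}

The field $\bK$ is arbitrary unless we say otherwise, and $\Vect$ is the category of
all $\bK$-vector spaces. Functors between linear categories are linear. A
\emph{tensor functor} is a strong symmetric monoidal functor. We write
$\bS_\lambda$ for the Schur functor of a Young diagram $\lambda$, and
$\lambda^\perp$ for the transposed diagram.

Let $P$ be a poset. A \emph{word} is a finite set $a$, whose elements are called
letters, with a \emph{coloring} $i\mapsto a_i\in P$. Its length is $|a|$.
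Isomorphisms of words are color-preserving bijections. An element of $P$ is
regarded as a word of length one. We write $c\ge a$ if $c$ and $a$ have the same
letters and $c_i\ge a_i$ for all $i$. A sum over an otherwise unspecified word runs
over representatives of the isomorphism classes.

A \emph{species} is a functor from the groupoid of words to $\Vect$. Species form a
tensor category under the product
\[
 (E\cdot E')(c)=\bigoplus_{c=c'\sqcup c''}E(c')\otimes E'(c''),
\]
and $\Sym E$, $\Lambda^jE$, $\bS_\lambda E$ refer to this product. If
$E(\emptyset)=0$, then $(\Sym E)(s)$ is the sum, over all partitions of the set $s$
into blocks $B$, of the spaces $\bigotimes_BE(B)$.

\subsection{Filtrations and forms}

\begin{definition}
A \emph{signature} is a poset $P$ together with a species $\Omega$ such that
$\Omega(\emptyset)=0$. Elements of $\Omega(c)$ are \emph{forms} of \emph{arity}
$|c|$. Forms of arity one are \emph{linear}. Put
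$\overline\Omega(a)=\bigoplus_{c\ge a}\Omega(c)$. We call $\Omega$ \emph{locally
finite} if each $\overline\Omega(a)$ is finite dimensional, and \emph{finite} if
$\bigoplus_s\Omega(s)$ is finite dimensional.

A \emph{model} of $(P,\Omega)$ in a tensor category $\cD$ is a functor
$x\mapsto X_x$ from $P$ to $\cD$, together with linear maps
\[
 \Omega(c)\to\Hom(X(c),\one),\qquad X(c):=\bigotimes_{i\in c}X_{c_i},
\]
compatible with isomorphisms of words. Morphisms of models are natural
transformations preserving the forms. A model is \emph{filtered} if
$X_x\to X_y$ is an epimorphism for all $x\le y$.
\end{definition}

If $P$ has a least element $0$, a filtered functor on $P$ amounts to an object $X_0$
with the increasing family of subobjects $\ker(X_0\to X_x)$. Several filtered
objects correspond to a disjoint union of such posets. A pairing of two filtered
objects corresponds to $P=P'\sqcup P''$, with $\Omega$ one dimensional on the word
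formed by the two least elements and zero on non-isomorphic words. In \cite{CP3},
$P'$ and $P''$ are two-element chains. A symmetric or antisymmetric form on $X_0$
corresponds to the trivial or sign representation placed on the word $0\sqcup0$.

\begin{definition}
Let $X$ be a model in a tensor category $\bT$.
\begin{enumerate}[(a)]
\item The pair $(\bT,X)$ is \emph{universal} if, for every tensor category $\cD$,
the assignment $F\mapsto F(X)$ is an equivalence from the category of left exact
tensor functors $\bT\to\cD$ and monoidal transformations to the category of models
in $\cD$.
\item It is \emph{weakly universal} if for every \emph{filtered} model $Y$ in any
tensor category $\cD$ there is a left exact tensor functor $F$ with $F(X)\cong Y$,
and any two such are isomorphic as functors.
\end{enumerate}
\end{definition}

The property established in \cite[\S3.9]{CP3} lies between these two. We prove
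existence in the sense (a) and non-existence in the sense (b).

Recall that $P$ is \emph{coherent} if, for all $x,x'$ with a common lower bound,
there are common upper bounds $z_1,\dots,z_n$ of $x,x'$ (with $n\ge0$) such that
every common upper bound is $\ge z_i$ for some $i$. Finite posets, chains and
join-semilattices are coherent. So are disjoint unions and finite products of
coherent posets. A poset consisting of a least element, two incomparable elements,
and an infinite antichain above both is not coherent.

\subsection{Formed spaces}\label{ss:formed}

A $P$-graded vector space $V=\bigoplus_xV^x$ determines a filtered functor
$V_x:=\bigoplus_{y\ge x}V^y$, whose transition maps are the projections. Vectors in
$V^x$ are said to have color $x$. A \emph{formed space} is a $P$-graded space with a
structure of model on this functor. Subspaces of formed spaces are always graded and
carry the restricted forms. The \emph{orthogonal sum} $V\perp V'$ is the direct sum,
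with all forms vanishing on tuples that involve both summands.

For a word $c$ and $\ell\in\Omega(c)^*$, define a formed space $E_{c,\ell}$ with
basis vectors $e_i$ of color $c_i$, $i\in c$, as follows. For $\eta\in\Omega(c')$
and a map of sets $\varphi:c'\to c$ with $c'_i\le c_{\varphi(i)}$, put
\begin{equation}\label{eq:E}
 \eta\Big(\bigotimes_{i\in c'}e_{\varphi(i)}\Big)=
 \begin{cases}\ell(\varphi_*\eta)&\text{if $\varphi$ is an isomorphism of words,}\\
 0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Modules}\label{ss:mod}

A module over an essentially small linear category $\cB$ is a covariant functor
$\cB\to\Vect$. We write $\Mod\cB$ for the category of modules, $\fp\cB$ for the
finitely presented ones, and $h_a=\cB(a,-)$. The category $\cB$ is \emph{coherent}
if every morphism between finite sums of modules $h_a$ has a finitely generated
kernel. In that case $\fp\cB$ is an abelian subcategory of $\Mod\cB$ \cite{Fr}.

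If $(\cB,\sqcup)$ is symmetric monoidal, then Day convolution \cite{Day},
\[
 (M\otimes N)(c)=\int^{a,b}\cB(a\sqcup b,c)\otimes M(a)\otimes N(b),
\]
is a symmetric monoidal structure on $\Mod\cB$. It preserves colimits in each
variable and satisfies $h_a\otimes h_b=h_{a\sqcup b}$.

For an abelian category $\cM$, the category $\Ind\cM$ is abelian, the embedding
$\cM\to\Ind\cM$ is exact, and short exact sequences in $\Ind\cM$ are filtered
colimits of short exact sequences in $\cM$ \cite[\S8.6]{KS}. Hence, if $\cM$ is a
tensor category, so is $\Ind\cM$. The opposite of a tensor category is also a
tensor category.

\section{The category $\bT$}

\subsection{The diagram category}

Fix a signature $(P,\Omega)$. Let $\cB_0$ be the linear category whose objects are
words, where $\cB_0(a,b)$ has as a basis the bijections $f:a\to b$ with
$a_i\le b_{f(i)}$. Let $\cB$ have the same objects, and put
\begin{equation}\label{eq:B}
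 \cB(a,b)=\bigoplus_s\big((\Sym\Omega)(s)\otimes\cB_0(a,b\sqcup s)\big)_{\Aut s},
 \qquad
 (\theta'\otimes f')\circ(\theta\otimes f)=\theta'\theta\otimes(f'\sqcup\id)f .
\end{equation}
Disjoint union makes $\cB$ symmetric monoidal. A \emph{diagram} is an element
$\theta\otimes f$ in which $f$ is a bijection and $\theta$ is a product of forms.
Thus a diagram raises the colors of the letters of $a$, sends some letters to $b$,
and groups the others into \emph{blocks} labeled by forms. Since $\Aut s$ acts
freely on the bijections, we have
\begin{equation}\label{eq:B2}
 \cB(a,b)=\bigoplus_{\varphi}(\Sym\overline\Omega)(a\setminus\varphi(b)),
\end{equation}
where $\varphi$ runs over the injections $b\to a$ with $a_{\varphi(i)}\le b_i$.

A model $X$ in $\cD$ defines a tensor functor $\cB\to\cD$ by $a\mapsto X(a)$ and
$\theta\otimes f\mapsto(\id\otimes\theta)\circ X(f)$. Conversely, a tensor functor
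gives a model by restriction to one-letter words and single blocks. These
constructions are inverse equivalences between models and tensor functors on $\cB$.
In particular, a formed space $V$ gives a $\cB$-module $a\mapsto V(a)$, which we
also call $V$.

The \emph{tautological model} is $x\mapsto h_x$ in $(\Mod\cB)^{\op}$. It is
filtered, because by \eqref{eq:B2} the map $h_y\to h_x$ is injective for $x\le y$.
We set
\[
 \bT=\bT(P,\Omega):=(\fp\cB)^{\op}.
\]

\subsection{The tensor product}

\begin{lemma}\label{le:exact}
If $\chr\bK=0$, or if all forms are linear, then Day convolution on $\Mod\cB$ is
exact in each variable.
\end{lemma}
\begin{proof}
Let $\Theta(s,t)\subset(\Sym\Omega)(s\sqcup t)$ be the sum of the terms indexed by
partitions whose blocks all meet both $s$ and $t$. Composition gives a map
\[
 \bigoplus_{c=c'\sqcup c''}\ \bigoplus_{s,t}
 \big(\Theta(s,t)\otimes\cB(a,c'\sqcup s)\otimes\cB(b,c''\sqcup t)\big)_{\Aut s\times\Aut t}
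 \longrightarrow\cB(a\sqcup b,c),
\]
natural in $a,b\in\cB$. It is bijective. Indeed, for a diagram $a\sqcup b\to c$,
the word $c'$ consists of the letters that come from $a$. The words $s$ and $t$
consist of the letters of $a$ and of $b$ lying in blocks that meet both, with their
raised colors. Each remaining block belongs to exactly one of the two factors. The
only choice is that of identifications of $s$ and $t$ with the fixed
representatives, and it disappears in the coinvariants. Consequently
\[
 (M\otimes N)(c)=\bigoplus_{c=c'\sqcup c''}\ \bigoplus_{s,t}
 \big(\Theta(s,t)\otimes M(c'\sqcup s)\otimes N(c''\sqcup t)\big)_{\Aut s\times\Aut t}.
\]
In characteristic zero coinvariants are exact. If all forms are linear, only the
term $s=t=\emptyset$ occurs.
\end{proof}

\subsection{Coherence}

\begin{proposition}\label{pr:coh}
\begin{enumerate}[(a)]
\item Let $P$ be coherent. If $\Omega$ is locally finite or $\chr\bK=0$, then $\cB$
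is coherent.
\item If $\cB$ is coherent, then so is $P$.
\item If $\cB$ is coherent, $\chr\bK=p>0$ and all forms are linear, then $\Omega$ is
locally finite.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) First consider functors $Q\to\Vect$ on a coherent poset $Q$. A finitely generated
submodule of the module represented by $x$ is generated by the canonical vectors at
some $x_1,\dots,x_n\ge x$. The relations are generated by the differences of the
$i$th and $j$th generators at common upper bounds of $x_i$ and $x_j$, and finitely
many of these suffice. So representable modules are coherent modules, and the same
follows for their finite sums. Hence morphisms between such sums have finitely
generated kernels.

Let $\Omega$ be locally finite. Words with letters $1,\dots,m$ form the coherent
poset $P^m$. By \eqref{eq:B2}, the restriction of $h_a$ to $P^m$ is a finite sum of
representable modules, and it is zero for $m>|a|$. So the kernel of a morphism $f$
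between finite sums of modules $h_a$ is finitely generated over each $P^m$ and
vanishes for large $m$. It is therefore finitely generated over $\cB$.

Now let $\chr\bK=0$, with $\Omega$ arbitrary. The morphism $f$ is defined over the
diagram category $\cB'$ of a finite subspecies $\Omega'$. Write
$\Omega=\Omega'\oplus\Omega''$. Then
\[
 \cB(a,c)=\bigoplus_s\big((\Sym\Omega'')(s)\otimes\cB'(a,c\sqcup s)\big)_{\Aut s}
\]
naturally in $a\in\cB'$, so $\cB\otimes_{\cB'}-$ is exact. Thus $\ker f$ is induced
from a finitely generated $\cB'$-module.

(b) Let $z\le x,x'$, and let $K$ be the kernel of $h_x\oplus h_{x'}\to h_z$. For
$y\in P$, the space $K(y)$ is nonzero exactly when $y\ge x,x'$. The module $K$
vanishes on longer words, and $\cB(\emptyset,y)=0$. Hence a finite set of
generators of $K$ provides the required common upper bounds.

(c) Let $a$ consist of $p$ letters of color $x$, and let $\sigma$ be a $p$-cycle
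acting on $h_a$. Put $N=1+\sigma+\dots+\sigma^{p-1}$ and $K=\ker(1-\sigma)$. For
$b\ne\emptyset$, the group $\langle\sigma\rangle$ permutes the summands in
\eqref{eq:B2} freely, so $K(b)=Nh_a(b)$. Thus $K/Nh_a$ is supported on the empty
word, where $h_a(\emptyset)=\overline\Omega(x)^{\otimes p}$. The classes of
$\eta^{\otimes p}$, for $\eta$ in a basis of $\overline\Omega(x)$, form a basis of
this quotient. As $K$ is finitely generated, $\overline\Omega(x)$ is finite
dimensional.
\end{proof}

In particular, $\bT$ is a tensor category whenever $\chr\bK=0$ and $P$ is coherent.

\subsection{Simple objects and Exts}

In this subsection and the next, $\chr\bK=0$, $P$ is coherent and $\Omega$ is finite.

Call a diagram \emph{proper} if it has a block or strictly raises some color. Proper
diagrams span an ideal of $\cB$, and modules killed by this ideal are the same as
species. There is no proper diagram from a word to an isomorphic one, so every
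simple module is a simple species. Let $L_x$ be the species equal to $\bK$ on the
one-letter word $x$ and zero on non-isomorphic words. The simple modules are
\[
 L_\lambda=\prod_x\bS_{\lambda(x)}L_x,
\]
where $\lambda$ is a finitely supported function from $P$ to Young diagrams. Their
endomorphism algebras are $\bK$. The simple objects of $\bT$ are those $L_\lambda$
that are finitely presented.

Call $P$ \emph{discrete} if each $x$ is covered by finitely many elements, and every
$y>x$ lies at or above one of them. Finite posets and disjoint unions of
well-ordered sets are discrete. If $P$ is discrete, then all $L_\lambda$ belong to
$\bT$. Indeed, every proper diagram with source $a$ factors through one that raises
one color to a cover, or through a single block with no colors raised. Up to
isomorphism, these span a finite-dimensional space.

For a module $M$, let $\tp M$ be its largest quotient killed by proper diagrams, and
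let $\Tor_q$ be the left derived functors of $\tp$. Since the category of species is
semisimple, $\Ext^q_\cB(M,L_\mu)=\Hom(\Tor_qM,L_\mu)$. We write $[E:L_\mu]$ for
multiplicities.

For $x<y$, let $\widetilde H_\bullet(x,y)$ be the reduced homology over $\bK$ of the
order complex of the open interval $(x,y)$. It is $\bK$ in degree $-1$ when the
interval is empty. Define homologically graded species by
\[
 (H_x)_0=L_x,\qquad
 (H_x)_i=\bigoplus_{y>x}\widetilde H_{i-2}(x,y)\otimes L_y\quad(i\ge1),\qquad
 H(\nu)=\prod_x\bS_{\nu(x)}H_x,
\]
where the Schur functors obey the Koszul sign rule.

\begin{theorem}\label{th:ext}
If $L_\lambda$ and $L_\mu$ belong to $\bT$, then
\[
 \dim\Ext^q_{\bT}(L_\mu,L_\lambda)=
 \sum_{j=0}^q\sum_\nu\,[L_\nu\cdot\Lambda^j\Omega:L_\lambda]\;[H(\nu)_{q-j}:L_\mu].
\]
More generally, for every $\lambda$,
\begin{equation}\label{eq:tor}
 \Tor_qL_\lambda\cong\bigoplus_{j,\nu}
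 H(\nu)_{q-j}^{\oplus[L_\nu\cdot\Lambda^j\Omega:L_\lambda]}.
\end{equation}
\end{theorem}
\begin{proof}
A finitely presented module has a resolution by finitely generated projectives, so
$\Ext^q_\bT(L_\mu,L_\lambda)=\Ext^q_\cB(L_\lambda,L_\mu)$. It therefore suffices to
prove \eqref{eq:tor}.

We begin over $\cB_0$, writing $\Tor^0$ for the corresponding derived functors. Let
$C_x$ be the normalized bar resolution of $L_x$. The $i$th term of $\tp C_x$ at $y$
has as a basis the chains $x=x_0<\dots<x_i=y$, and the differential omits interior
elements. Hence $\Tor^0_\bullet L_x=H_x$, as in \cite{Ci}. By the formula in Lemma
\ref{le:exact}, convolution of $\cB_0$-modules is given by the product of species.
It is exact, preserves projectives, and commutes with $\tp$. Therefore
$\prod_x\bS_{\nu(x)}C_x$ is a projective resolution of $L_\nu$, and
$\Tor^0_\bullet L_\nu=H(\nu)$.

For a $\cB_0$-module $N$, put
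\[
 (\partial^jN)(c)=\bigoplus_s\big((\Lambda^j\Omega)(s)\otimes N(c\sqcup s)\big)_{\Aut s}.
\]
The functor $\partial^j$ is exact. It preserves projectives, because
\[
 \cB_0(a,c\sqcup s)=\bigoplus_{a'\subset a}\cB_0(a\setminus a',c)\otimes\cB_0(a',s).
\]
By \eqref{eq:B},
\[
 (\cB\otimes_{\cB_0}\partial^jN)(c)=
 \bigoplus_s\big((\Sym\Omega\cdot\Lambda^j\Omega)(s)\otimes N(c\sqcup s)\big)_{\Aut s}.
\]
Here a block acts by moving letters from $c$ to $s$ and multiplying in $\Sym\Omega$.
This commutes with the Koszul differential of $\Sym\Omega\cdot\Lambda^\bullet\Omega$,
which is a resolution of the unit species. We obtain a resolution
$\cB\otimes_{\cB_0}\partial^\bullet N$, natural in $N$, of the $\cB$-module $N$ on
which blocks act by zero.

Apply this to a projective $\cB_0$-resolution $Q_\bullet$ of $L_\lambda$. The total
complex of $\cB\otimes_{\cB_0}\partial^\bullet Q_\bullet$ is a projective
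$\cB$-resolution of $L_\lambda$. The Koszul differential creates a block, so $\tp$
annihilates it. Hence
\[
 \Tor_qL_\lambda=\bigoplus_j\Tor^0_{q-j}(\partial^jL_\lambda).
\]
Finally, $\partial^jL_\lambda$ is killed by proper diagrams. By Frobenius reciprocity
and the self-duality of representations of symmetric groups, it contains $L_\nu$
with multiplicity $[L_\nu\cdot\Lambda^j\Omega:L_\lambda]$.
\end{proof}

\begin{remark}\label{re:LR}
Let $P$ be a disjoint union of chains. A nonempty open interval is contractible. So
$H_x=L_x$ if $x$ has no immediate successor, while if $x^+$ is its immediate
successor then
\[
 (\bS_\kappa H_x)_i=\bigoplus_{\alpha,\ |\beta|=i}
 \big(\bS_\alpha L_x\cdot\bS_{\beta^\perp}L_{x^+}\big)^{\oplus c^\kappa_{\alpha\beta}},
\]
where $c^\kappa_{\alpha\beta}$ is a Littlewood--Richardson coefficient. For a pairing
$\Omega=L_x\cdot L_y$ we have
$\Lambda^j\Omega=\bigoplus_{|\zeta|=j}\bS_\zeta L_x\cdot\bS_{\zeta^\perp}L_y$. In
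this case Theorem \ref{th:ext} involves only Littlewood--Richardson coefficients.
For two finite chains of equal length, formulas of this kind were obtained in
\cite{PT}.
\end{remark}

\subsection{Koszulity}

To include transfinite filtrations, we allow gradings by ordered groups.

\begin{definition}
A \emph{rank function} on $P$ is a strictly increasing map $\rho:P\to\Gamma$, where
$\Gamma$ is a totally ordered abelian group with a least positive element $1$, such
that $\rho(y)-\rho(x)=1$ whenever $y$ covers $x$.
\end{definition}

Every chain has a rank function. To see this, divide the chain into classes $C$ of
elements at finite distance from each other, and identify each class with an
interval of $\bZ$. Order $\bigoplus_C\bZ e_C$ by the coefficient of the largest class
that occurs, and order $\Gamma=(\bigoplus_C\bZ e_C)\times\bZ$ lexicographically. Then
send the element $n$ of $C$ to $(e_C,n)$. A disjoint union of chains is handled by
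placing the chains one after another.

Given $\rho$, define the degree of a diagram to be its number of blocks plus the
total increase of $\rho$ on its letters. This grades $\cB$ by $\Gamma$, and the
proper diagrams are those of positive degree. We place each $L_\lambda$ in degree
zero, and call $\cB$ \emph{Koszul} if $\Tor_qL_\lambda$ is concentrated in degree
$q$ for all $q$ and $\lambda$.

\begin{theorem}\label{th:kosz}
Let $\rho$ be a rank function on $P$.
\begin{enumerate}[(a)]
\item The category $\cB$ is Koszul if and only if, for all $x<y$,
\begin{equation}\label{eq:CM}
 \widetilde H_{i-2}(x,y)\ne0\ \Longrightarrow\ \rho(y)-\rho(x)=i .
\end{equation}
This holds for every disjoint union of chains.
\item If \eqref{eq:CM} holds and $P$ is discrete, then $\bT$ is Koszul in the sense of
\cite{CP3}: every Ext class between simple objects is a sum of Yoneda products of
$\Ext^1$ classes between simple objects.
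\end{enumerate}
\end{theorem}

For finite $P$, condition \eqref{eq:CM} says that all open intervals are
Cohen--Macaulay over $\bK$.

\begin{proof}
(a) The proof of Theorem \ref{th:ext} respects the gradings, provided that
$\Lambda^j\Omega$ has degree $j$ and $\widetilde H_\bullet(x,y)\otimes L_y$ has degree
$\rho(y)-\rho(x)$. Condition \eqref{eq:CM} says that $(H_x)_i$ has degree $i$. It
implies that each term of \eqref{eq:tor} has degree $j+(q-j)=q$. Conversely,
$(H_x)_q$ is the summand $j=0$ of $\Tor_qL_x$. For chains, see Remark \ref{re:LR}.

(b) By coherence and the graded Nakayama lemma, $L_\lambda$ has a minimal graded
resolution $Q_\bullet$ by finitely generated projectives. The species
$E_q=\tp Q_q=\Tor_qL_\lambda$ has finite length and lies in degree $q$. For $q\ge1$
let $R=\ker(Q_{q-1}\to E_{q-1})$. Since $1$ is the least positive element of
$\Gamma$, the module $R$ lives in degrees $\ge q$. By minimality, the differential
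embeds $E_q$ into the species $R/R_{>q}$.

A class in $\Ext^q_\cB(L_\lambda,L_\mu)$ is a map $E_q\to L_\mu$. By semisimplicity it
extends to $R/R_{>q}$, and so gives a map $R\to L_\mu$. This map defines a class in
$\Ext^1_\cB(E_{q-1},L_\mu)$. Its Yoneda product with the class of the projection
$Q_{q-1}\to E_{q-1}$ in $\Ext^{q-1}_\cB(L_\lambda,E_{q-1})$ is, up to sign, the class
we started with. All simple modules belong to $\bT$, so induction on $q$ finishes
the proof.
\end{proof}

\subsection{Universality}

We return to an arbitrary field and an arbitrary signature.

\begin{theorem}\label{th:univ}
The following conditions on $(P,\Omega)$ are equivalent.
\begin{enumerate}[(a)]
\item There is a universal tensor category.
\item There is a weakly universal tensor category.
\item The poset $P$ is coherent, and either $\chr\bK=0$, or $\Omega$ is locally
finite and consists of linear forms.
\end{enumerate}
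When they hold, $\bT(P,\Omega)$ with its tautological model is universal.
\end{theorem}

The necessity of (c) comes from two separate obstructions, which we treat first.

\begin{proposition}\label{pr:nec}
Suppose that Day convolution on $\Mod\cB$ is exact. If there is a weakly universal
pair $(\bT',X)$, then $\cB$ is coherent.
\end{proposition}
\begin{proof}
Put $\cM=\Mod\cB$. The tautological model is filtered, so there is a left exact
tensor functor $F:\bT'\to\cM^{\op}$ with $F(X(a))\cong h_a$, naturally in $a\in\cB$.

We claim that all values of $F$ are finitely presented. There are two right exact
tensor functors $\cM\to\Ind\cM$. One is the embedding $\iota$. The other, $\iota'$,
is obtained by applying $\Ind$ to the inclusion $\fp\cB\subset\cM$ and using
$\Ind(\fp\cB)=\cM$. It sends a filtered colimit of finitely presented modules $M_i$
to the formal colimit of the $M_i$. The two functors agree on $\fp\cB$. Hence
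$\iota F$ and $\iota'F$ are left exact tensor functors $\bT'\to(\Ind\cM)^{\op}$ that
send $X$ to the same filtered model, and so they are isomorphic. For $M=F(t)$, an
isomorphism $\iota M\to\iota'M$ factors through some $M_i$. Thus $M$ is a direct
summand of $M_i$, which proves the claim.

Now let $f:a\to b$ be a morphism between formal finite sums of words, and let
$K=\ker(h_b\to h_a)$. Let $R\subset X(b)$ be the image of $X(f)$ in $\bT'$. Applying
$F$ gives a factorization $h_b\to F(R)\to h_a$ in $\cM$. The first map is surjective
because $F$ is left exact, and its kernel is contained in $K$. Conversely, an
element of $K(c)$ is a morphism $g:b\to c$ with $gf=0$. Then $X(g)$ vanishes on $R$,
so $g$ maps to zero in $F(R)$. Hence $F(R)=h_b/K$. This module is finitely
presented, so $K$ is finitely generated.
\end{proof}

\begin{proposition}\label{pr:p}
If $\chr\bK=p>0$ and there is a nonzero form of arity $r\ge2$, then there is no
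weakly universal tensor category.
\end{proposition}
\begin{proof}
Suppose that $(\bT',X)$ is weakly universal. Choose a word $c$ with letters
$1,\dots,r$, a form $\eta\in\Omega(c)$, and $\ell\in\Omega(c)^*$ with $\ell(\eta)=1$.
Let $\sigma$ denote the cyclic shift on any $p$th tensor power, and put
$N=1+\sigma+\dots+\sigma^{p-1}$. Define objects of $\bT'$ by
\[
 R=\operatorname{im}N\subset X_{c_1}^{\otimes p},\qquad
 K_i=\ker(1-\sigma)\subset X_{c_i}^{\otimes p}\quad(2\le i\le r).
\]
The morphism $\eta^{\otimes p}:\bigotimes_iX_{c_i}^{\otimes p}\to\one$ is invariant
under the simultaneous shift of all $r$ factors. Its restriction to
$X_{c_1}^{\otimes p}\otimes K_2\otimes\dots\otimes K_r$ is therefore invariant under
the shift of the first factor alone. Composing this restriction with $N$ multiplies
it by $p=0$. Since the tensor product is exact,
\begin{equation}\label{eq:van}
 \eta^{\otimes p}\ \text{ vanishes on }\ R\otimes K_2\otimes\dots\otimes K_r .
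\end{equation}

Let $Y'=E_{c,\ell}$, as in \eqref{eq:E}, and let $Y=\bK e_1\subset Y'$. All forms
vanish on $Y$, because $r\ge2$. We claim that $F(R)\ne0$ for every left exact tensor
functor $F:\bT'\to\Vect$ with $F(X)\cong Y$. By uniqueness, it is enough to find one
such functor.

Let $\mathcal S$ be the tensor category of species on a one-element poset, that is,
of sequences $(M_n)$ of representations of the symmetric groups $S_n$. Let
$Z\in\mathcal S$ be $\bK$ placed at $n=1$, so that $Z^{\otimes p}=\bK[S_p]$. The
functor $x\mapsto Y_x\otimes Z$, with zero forms, is a filtered model in
$\mathcal S$. Let $G:\bT'\to\mathcal S$ be a corresponding left exact tensor functor.
As $N$ factors through $R$, the subobject $G(R)\subset\bK[S_p]$ contains the image of
$N$. In particular it contains $\sum_{g\in S_p}g$. The functor
\[
 \Psi:\mathcal S\to\Vect,\qquad\Psi(M)=\bigoplus_nM_n^{S_n},
\]
is left exact. It is a tensor functor, through the isomorphism that sends
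$u\otimes v$ to the sum of its copies over all decompositions of the set of letters.
Now $\Psi G(X)\cong Y$ and $\Psi G(R)\ne0$. This proves the claim.

Finally, the category of arrows in $\Vect$ is a tensor category under the
componentwise product, and the inclusion $Y\to Y'$ is a filtered model in it. The
corresponding functor is a natural transformation $F\to F'$ of left exact tensor
functors $\bT'\to\Vect$ that induces $Y\to Y'$. By the claim,
$F(R)=\bK e_1^{\otimes p}$, and hence $e_1^{\otimes p}\in F'(R)$. By left exactness,
$e_i^{\otimes p}\in F'(K_i)$ for $i\ge2$. But
\[
 \eta^{\otimes p}(e_1^{\otimes p}\otimes\dots\otimes e_r^{\otimes p})=\ell(\eta)^p=1,
\]
which contradicts \eqref{eq:van}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:univ}]
Clearly (a) implies (b). Assume (b). By Proposition \ref{pr:p}, either $\chr\bK=0$
or all forms are linear. Lemma \ref{le:exact} and Proposition \ref{pr:nec} then show
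that $\cB$ is coherent, and Proposition \ref{pr:coh}(b),(c) gives (c).

Assume (c). By Lemma \ref{le:exact} and Proposition \ref{pr:coh}(a), $\bT$ is a
tensor category. The objects $h_a$ are injective in $\bT$, and every object of $\bT$
is the kernel of a morphism between finite sums of them. So restriction to $\cB$ is
an equivalence from left exact functors $\bT\to\cD$ to functors $\cB\to\cD$. The
inverse sends $G$ to the functor $F$ with $F(\ker f)=\ker G(f)$.

The same holds for functors of several variables that are left exact in each. This
applies to $F(M)\otimes F(N)$ and $F(M\otimes N)$, because both tensor products are
exact. Hence a monoidal structure on $G$ extends uniquely to $F$. The associativity,
unit and symmetry axioms, and the monoidality of a natural transformation, can all
be checked on $\cB$. Thus left exact tensor functors on $\bT$ are equivalent to
tensor functors on $\cB$, that is, to models.
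\end{proof}

\begin{remark}
If $\cD$ is a Grothendieck category whose tensor product preserves direct sums, then
$F$ extends uniquely to a tensor functor $\Ind\bT\to\cD$ preserving filtered
colimits. The extension is left exact, since filtered colimits in $\cD$ are exact.
\end{remark}

\begin{corollary}\label{co:pair}
Let $P'$ and $P''$ be any two chains with least elements. A universal tensor category
for a pairing of two objects filtered by $P'$ and $P''$ exists if and only if
$\chr\bK=0$. In that case it is Koszul whenever both chains are well ordered. For
$\bK=\mathbb C$ and two-element chains, it is tensor equivalent to the category
${}_I\bT_{fin}$ of finite-length objects in \cite{CP3}.
\end{corollary}
\begin{proof}
The first two assertions follow from Theorems \ref{th:univ} and \ref{th:kosz}. By
\cite[\S3.9]{CP3}, the category ${}_I\bT_{fin}$ is weakly universal, and its
generating model is filtered. So there are left exact tensor functors in both
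directions that match the generating models. By uniqueness, both composites are
isomorphic to identity functors.
\end{proof}

\section{Realization of $\bT$ by representations of a Lie algebra}\label{se:lie}

In this section $\chr\bK=0$, $P$ is coherent and $\Omega$ is finite.

A linear map $y:V\to V'$ of $P$-graded spaces is \emph{admissible} if
$y(V^x)\subset\bigoplus_{x'\le x}V'^{\,x'}$ for all $x$. Such a map induces maps
$V(a)\to V'(a)$, also denoted by $y$. Systems of forms on a graded space $V$ make up
a vector space, and we write $\omega_V$ for the given system on a formed space. An
\emph{isometry} is an admissible map with $y^*\omega_{V'}=\omega_V$. For a subspace
$V\subset W$, an admissible map $D:V\to W$ is \emph{tangent} if
\[
 \sum_i\eta(v_1,\dots,Dv_i,\dots,v_r)=0
\]
for all forms $\eta$ and all arguments from $V$. The tangent endomorphisms of $W$
form a Lie algebra $\fg(W)$. This is the Lie algebra of the filtrations and the
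forms. It acts on each $W(a)$, and the action commutes with all diagrams.

\begin{theorem}\label{th:lie}
There is a formed space $W$, of at most countable dimension if $P$ is countable,
such that
\[
 \Phi:\bT\to\fg(W)\text{-}\mathrm{Mod},\qquad\Phi(M)=\Hom_\cB(M,W),
\]
is an exact and fully faithful tensor functor. If $P$ is finite, the essential image
of $\Phi$ consists of all subquotients of finite direct sums of the modules $W(a)$.
\end{theorem}

The proof needs some preparation.

\subsection{Definition of the space $W$}

For a formed space $V$, define a graded space $Z(V)$ by
\[
 Z(V)^x=\Big(\bigoplus_s\big(\Omega(x\sqcup s)\otimes V(s)\big)_{\Aut s}\Big)^*.
\]
It is finite dimensional if $V$ is. We extend the forms to $V^+:=V\oplus Z(V)$ as
follows. Let $\eta\in\Omega(c)$, and consider homogeneous arguments, each lying in
$V$ or in $Z(V)$. Suppose that exactly one argument $z$ lies in $Z(V)$, in position
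$i$. If $z$ has color $c_i$, the value is $z(\eta\otimes\text{the other arguments})$,
and otherwise it is zero. If two or more arguments lie in $Z(V)$, the value is zero.

Let $V=V'\oplus V''$ be a graded decomposition, and let $\gamma$ be any system of
forms on $V$ that vanishes on $V'$. Then there is an admissible map
$z_\gamma:V\to Z(V)$, zero on $V'$ and depending linearly on $\gamma$, such that
\begin{equation}\label{eq:z}
 \sum_i\eta(v_1,\dots,z_\gamma v_i,\dots,v_r)=\gamma(\eta)(v_1,\dots,v_r).
\end{equation}
Indeed, take $v\in V''$ of color $y$ and let $x\le y$. Define the component of
$z_\gamma v$ of color $x$ by
\[
 \eta\otimes v_2\otimes\dots\otimes v_r\ \longmapsto\ \tfrac1m\,\gamma(\eta)(v,v_2,\dots,v_r),
\]
where each $v_i$ lies in $V'$ or $V''$, and $m$ is the number of arguments
$v,v_2,\dots,v_r$ in $V''$. When no decomposition is mentioned, we take $V'=0$.

For a finite-dimensional graded space $V$, let $V^\sharp$ be the space $V^+$ built
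from $V$ with the \emph{zero} forms, and let $j:V\to V^\sharp$ be the inclusion.
Choose formed spaces $F_0,F_1,\dots$ such that each $V^\sharp$ is isomorphic to a
subspace of infinitely many $F_n$. If $P$ is countable, we can take them finite
dimensional. Put
\[
 W^{(0)}=0,\qquad W^{(n+1)}=(W^{(n)})^+\perp F_n,\qquad
 W=\bigcup_nW^{(n)},\qquad\fg=\fg(W).
\]

\begin{lemma}\label{le:W}
Let $V\subset W$ be a finite-dimensional subspace.
\begin{enumerate}[(a)]
\item For every finite-dimensional formed space $V'$, the space $W$ contains a copy
of $V'^{\,\sharp}$ orthogonal to $V$. Moreover, the inclusion of $V$ extends to an
isometry $V\perp V'\to W$ that is injective as a map of $\cB$-modules.
\item Every tangent map $D:V\to W$ extends to an element of $\fg$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Take the copy inside $F_n$ for a large $n$. By \eqref{eq:z}, the map
$j+z_{\omega_{V'}}:V'\to V'^{\,\sharp}$ is an isometry. The projection onto $jV'$
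shows that it is injective on all tensor products.

(b) Choose $n$ with $V,DV\subset W^{(n)}$. Extend $D$ to an endomorphism $D'$ of
$W^{(n)}$ that is zero on a graded complement of $V$. The system
$\gamma(\eta)=\sum_i\eta(\dots,D'v_i,\dots)$ vanishes on $V$. By \eqref{eq:z}, the map
$D'-z_\gamma:W^{(n)}\to W^{(n+1)}$ is tangent and extends $D$. This step did not use
finite dimensionality. So we can repeat it with $W^{(n)}\subset W^{(n+1)}$ in place of
$V\subset W^{(n)}$, and so on, and take the union.
\end{proof}

\subsection{Injectivity}

A $\cB$-module is \emph{bounded} if it vanishes on all sufficiently long words.
Finitely generated modules are bounded. A map to the module $W$ is \emph{finite} if
it takes values in the submodule $V$ for some finite-dimensional subspace
$V\subset W$. Every map from a finitely generated module to $W$ is finite.

\begin{proposition}\label{pr:inj}
Let $M$ be a bounded module. Every finite map from a submodule of $M$ to $W$ extends
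to a finite map $M\to W$. If $M\ne0$, then there is a nonzero finite map $M\to W$.
\end{proposition}
\begin{proof}
Suppose that $M$ vanishes on words of length greater than $n$. For $\cB$-modules
$N,N'$, let $N\odot N'$ be the product of species $N\cdot N'$, with the following
action. The category $\cB_0$ acts factorwise. A block acts on the factor containing
all its letters, and by zero if there is no such factor. For formed spaces,
$V\odot V'$ is the module of $V\perp V'$.

Let $J(a)=\cB(a,\emptyset)^*$. As a species, $J=\Sym(\overline\Omega^*)$. A block acts
on a product $\theta_1\cdots\theta_m$ by removing the factor supported on exactly
its letters and pairing with that factor; it acts by zero if there is no such
factor. Every nonzero submodule of $J$ contains $1\in J(\emptyset)$. Let
$J_n\subset J$ be the submodule spanned by products of at most $n$ factors.

\emph{Step 1: for a finite-dimensional formed space $V$, the module $V\odot J$ is
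injective.} The restriction of $V$ to $P^m$ is a finite sum of the injective modules
dual to representable functors. Since $\chr\bK=0$, it follows that $V$ is injective
over $\cB_0$. Hence the coinduced $\cB$-module
\[
 C(a)=\Hom_{\cB_0}(h_a,V)=\bigoplus_{a=a'\sqcup a''}V(a')\otimes J(a'')
\]
is injective. The $\cB_0$-linear projection $V\odot J\to V\odot J(\emptyset)=V$
induces a $\cB$-map $V\odot J\to C$. It sends an element of $V(a')\otimes J(a'')$ to
itself plus terms with strictly larger $a''$. So it is an isomorphism.

\emph{Step 2: there is a finite-dimensional formed space $V'$ and a $\cB$-map
$\kappa:J_n\to V'$ with $\kappa(1)=1$.} Let $V''$ be the orthogonal sum of the spaces
$E_{c,\ell}$, where $c$ runs over representatives of the words and $\ell$ over a basis
of $\Omega(c)^*$. Sending $\ell$ to $\bigotimes_ie_i\in E_{c,\ell}(c)$ defines a linear
map $\Omega(c)^*\to V''(c)$. Average it over $\Aut c$, and transport it to all words
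isomorphic to $c$. The resulting tensors have color exactly $c_i$ in position $i$,
so they define elements of $V''(a)$ for each $a\le c$. This gives a $\cB_0$-map
\[
 \overline\Omega(a)^*=\bigoplus_{c\ge a}\Omega(c)^*\to V''(a).
\]
By \eqref{eq:E}, its image is killed by blocks that involve only some of the letters,
and blocks that involve all the letters recover the original functional. Together
with $1\mapsto1$, it therefore gives a $\cB$-map $J_1\to V''$.

Next define $J_n\to J_1^{\odot n}$ by sending $\theta_1\cdots\theta_m$ to the average
of all ways of putting $\theta_1,\dots,\theta_m$ in distinct factors, with $1$ in the
remaining factors. This is a $\cB$-map, since removing one $\theta_i$ from such an
average leaves the average for the others. Take $V'$ to be the orthogonal sum of $n$
copies of $V''$, and let $\kappa$ be the composite. It is injective because it is
nonzero on $1$.

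\emph{Step 3.} By Step 1, a map from a submodule of $M$ to $V\subset W$ extends to a
map $M\to V\odot J$. Its image lies in $V\odot J_n$. Compose it with
\[
 V\odot J_n\xrightarrow{\ \id\odot\kappa\ }V\odot V'\longrightarrow W,
\]
where the second map comes from Lemma \ref{le:W}(a). The composite of these two maps
is injective and finite, and it restricts to the inclusion on $V$. This proves the
first assertion.

For the second, suppose that $M(b)\ne0$. Choose $V\subset W$ with one basis vector of
color $b_i$ for each letter $i$ of $b$. The tensors in which each basis vector occurs
once span a $\cB_0$-submodule of $V$ isomorphic to $\cB_0(-,b)^*$. So there is a
nonzero $\cB_0$-map $M\to V$, and hence a nonzero $\cB$-map $M\to C\cong V\odot J$.
Now compose as before.
\end{proof}

\subsection{Density}

For a formed space $V$, let $V|_n$ be the submodule of the $\cB$-module $V$ supported
on words of length at most $n$.

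\begin{proposition}\label{pr:dense}
Let $V\subset W$ be a finite-dimensional subspace and $\psi:V|_n\to W$ a finite map.
For any finite set of tensors in $V|_n$, there is an element of $U(\fg)$ that agrees
with $\psi$ on this set.
\end{proposition}
\begin{proof}
Regard the finite set as one element $u$ of a finite direct sum of spaces $W(a)$. We
must show that $\psi u\in U(\fg)u$. Let $\iota:V\to W$ be the inclusion.

\emph{Step 1: if $y(t):V\to W$ is a family of isometries, polynomial in $t$, with
$y(0)=\iota$, then $y(1)u\in U(\fg)u$.} Suppose that a formal family of isometries
has the form $\iota+t^mD+\cdots$. Then $D$ is tangent, so by Lemma \ref{le:W}(b) it
extends to some $D_m\in\fg$. Multiplying the family by $\exp(-t^mD_m)$ gives a family
of isometries congruent to $\iota$ modulo $t^{m+1}$. By induction,
\[
 y(t)\equiv\exp(tD_1)\exp(t^2D_2)\cdots\exp(t^mD_m)\,\iota\pmod{t^{m+1}}
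\]
for every $m$. Hence all coefficients of the polynomial $y(t)u$ lie in $U(\fg)u$.

\emph{Step 2: correcting an admissible map to an isometry.} Choose a
finite-dimensional subspace $\widetilde V\supset V$ of $W$ in which $\psi$ takes its
values, and a copy of $V^\sharp$ orthogonal to $\widetilde V$. Let $A$ be the
finite-dimensional space of admissible maps $V\to\widetilde V$. For $y\in A$, let
$\gamma_r(y)$ be the part of arity $r$ of $\omega_V-y^*\omega_W$. It is a polynomial
in $y$ of degree at most $r$. For $\tau\in\bK^\times$, put
\[
 Y(y,\tau)=y+\tau j+\sum_r\tau^{1-r}z_{\gamma_r(y)}\ :\ V\to\widetilde V\perp V^\sharp\subset W.
\]
By \eqref{eq:z}, the last two terms contribute exactly $\gamma_r(y)$ to the pullback
of the forms of arity $r$. So $Y(y,\tau)$ is an isometry.

Let $d\ge1$ be an upper bound for the arities, and put $y_t=\iota+t^d(y-\iota)$. Then
$\gamma_r(y_t)$ is divisible by $t^d$. Hence $Y(y_t,t\tau)$ is polynomial in $t$, and
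equals $\iota$ at $t=0$. Step 1 gives $Y(y,\tau)u\in U(\fg)u$ for all $\tau\ne0$. Let
$R_y$ be the constant term, with respect to $\tau$, of the action of $Y(y,\tau)$ on
tensors. It follows that
\begin{equation}\label{eq:R}
 R_yu\in U(\fg)u\qquad\text{for all }y\in A.
\end{equation}

On a word of length $m$, the operator $R_y-y^{\otimes m}$ is a sum of tensor products
of the following shape. There are $e\ge1$ factors
$z_{\gamma_{r_1}(y)},\dots,z_{\gamma_{r_e}(y)}$, there are $\sum_i(r_i-1)$ factors
$j$, and the remaining $m-\sum_ir_i$ factors are equal to $y$. So each matrix entry
of $R_y-y^{\otimes m}$ is a sum of terms
\begin{equation}\label{eq:terms}
 (\text{an entry of }\gamma_r(y))\cdot(\text{a polynomial in $y$ of degree at most }m-r).
\end{equation}

\emph{Step 3.} The maps of $P^m$-modules from $V$ to $\widetilde V$ form the space
$A^{\otimes m}$, and the $S_m$-equivariant ones are the symmetric tensors. The
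sequences $(y^{\otimes m})_{0\le m\le n}$, for $y\in A$, span the space of all
sequences of symmetric tensors of degrees $0,\dots,n$. We can therefore find finitely
many $\alpha_i\in\bK$ and $y_i\in A$ such that $\psi=\sum_i\alpha_iy_i^{\otimes m}$
on words of each length $m\le n$.

Now $\psi$ commutes with the block $b\sqcup c\to b$ labeled by $\eta\in\Omega(c)$,
whenever $|c|=r$ and $|b|\le n-r$. This says that
\[
 \sum_i\alpha_i\,y_i^{\otimes|b|}\otimes\gamma_r(y_i)(\eta)=0
 \qquad\text{on }V(b)\otimes V(c).
\]
As $b$ varies, the entries of $y^{\otimes|b|}$ on $V(b)$ span all polynomials on $A$
of degree at most $n-r$. So the functional $f\mapsto\sum_i\alpha_if(y_i)$ kills all
terms \eqref{eq:terms} with $m\le n$. Therefore $\psi u=\sum_i\alpha_iR_{y_i}u$, and
this lies in $U(\fg)u$ by \eqref{eq:R}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lie}]
On underlying vector spaces, $\Phi$ is the left exact tensor functor attached to the
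model $W$ by Theorem \ref{th:univ}. The Lie algebra $\fg$ acts on the spaces $W(a)$
by derivations that commute with $\cB$, so $\Phi$ is a tensor functor to
$\fg$-modules. It is exact and faithful by Proposition \ref{pr:inj}.

For fullness, it suffices, by faithfulness and left exactness, to consider a
$\fg$-map $\phi:\Phi(M)\to\Phi(h_b)=W(b)$. We must find $f\in M(b)$ with
$\phi(u)=u(f)$ for all $u\in\Phi(M)$. For each $u$, this condition defines an affine
subspace of $M(b)$, possibly empty. As $M(b)$ is finite dimensional, it is enough to
satisfy finitely many of these conditions at a time, say for $u_1,\dots,u_l$.

Choose a finite-dimensional $V$ and an integer $n$ such that $V|_n$ contains the
images of the $u_i$ and the tensors $w_i=\phi(u_i)$. Suppose that $w=(w_i)$ is not in
the image of $(u_i):M\to(V|_n)^{\oplus l}$. Then $w$ generates a nonzero submodule of
the cokernel. By Proposition \ref{pr:inj}, this submodule has a nonzero finite map to
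$W$, which extends to the cokernel. We obtain finite maps $\psi_i:V|_n\to W$ with
\[
 \sum_i\psi_iu_i=0,\qquad\sum_i\psi_iw_i\ne0 .
\]
By Proposition \ref{pr:dense}, there are $\xi_i\in U(\fg)$ agreeing with $\psi_i$ on
$w_i$ and on the image under $u_i$ of a finite generating set of $M$. Then
$\sum_i\xi_iu_i=0$, whereas $\phi(\sum_i\xi_iu_i)=\sum_i\xi_iw_i\ne0$. This
contradiction proves fullness.

Finally, let $P$ be finite, so that all finitely generated $\cB$-modules have finite
length. Let $N\subset\Phi(M)$ be a $\fg$-submodule, and put
$M_0=\bigcap_{u\in N}\ker u$. Then $N\subset\Phi(M/M_0)$. Finitely many elements
$u_1,\dots,u_l\in N$ embed $M/M_0$ into some $(V|_n)^{\oplus l}$. By Proposition
\ref{pr:inj}, every $u'\in\Phi(M/M_0)$ has the form $\sum_i\psi_iu_i$ with finite maps
$\psi_i$. Proposition \ref{pr:dense} then gives $u'\in N$. Thus $N=\Phi(M/M_0)$.

The essential image of $\Phi$ is therefore closed under submodules, and by exactness
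also under quotients. It contains the finite sums of the modules $W(a)$, and each of
its objects embeds in such a sum.
\end{proof}

Combining Theorem \ref{th:lie} with Corollary \ref{co:pair} gives a description of
the category of \cite{CP3} that does not involve the algebra $I$.

\begin{corollary}
There are countable-dimensional complex vector spaces $X'\subset X$ and
$Y'\subset Y$, and a pairing $X\otimes Y\to\mathbb C$, with the following property.
Let $\fg\subset\mathfrak{gl}(X)\oplus\mathfrak{gl}(Y)$ be the Lie algebra preserving
$X'$, $Y'$ and the pairing. Then ${}_I\bT_{fin}$ is tensor equivalent to the category
of $\fg$-subquotients of finite direct sums of tensor products of copies of $X$ and
$Y$. \qed
\end{corollary}

\end{document}
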